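\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\title{A Constant Markup Suffices in Markets for Lemons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durvasula and Roughgarden proved a lower bound on the gains from trade at
every sequential equilibrium of take-it-or-leave-it bargaining with
interdependent values. We give a simpler proof, with the same hypotheses and
the same constant. It tests an equilibrium against one deviation, in which
every type of proposer adds the same markup to her value. A tangent line shows
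that this markup can be taken large enough. No monopoly pricing problem is
analyzed, and no screening or moment inequality is imported. Two other markups
recover their random-proposer bounds under weaker regularity, with slightly
better constants. One of these bounds turns out to hold for either fixed
proposer.
\end{abstract}

\section{Introduction}

\subsection{Bilateral Trade with Interdependent Values}

One trader names a price for an item, and the other takes it or leaves it.
Each trader values the item at $Cx+y$. The quality $C$ is shared, and each
trader sees only a signal about it. The pair $(x,y)$ is the trader's private
type.

\paragraph{Lost gains from trade.}
Some efficient trades fail because the proposer prices for profit. Others fail
because, as in Akerlof's market for lemons~\cite{Ake70}, a willingness to
trade is itself news about quality. Prices therefore act as signals, and the
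game can have many complicated equilibria.

\paragraph{A guarantee for all equilibria.}
Durvasula and Roughgarden~\cite{DR26} showed that three numbers control the
loss. These are lower bounds $\pi^-$ on the probability of the seller's worst
signal, $\pi^+$ on the probability of the buyer's best signal, and $\rho$ on
the correlation of $x$ and $y$. Under regularity conditions, and as the price
grid becomes fine, every sequential equilibrium earns at least the fraction
\begin{equation}\label{eq:bound}
  \frac{(\pi^-)^2\pi^+}{4e}\sqrt{1+\rho}
\end{equation}
of the first-best gains from trade.

\subsection{A Clue: Exponential Values}

The proof in~\cite{DR26} passes to an auxiliary market with independent
private values. It shows that optimal profit on a price grid converges to
monopoly profit in that market. It compares monopoly profit with that market's
first best, using the Condorelli inequality~\cite{GH22}. It then compares this
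first best with the standard deviation of values, using a moment inequality of
Barlow, Marshall, and Proschan~\cite{BMP63}. The following example suggests
that these steps can be replaced by one.

\begin{example}[Both Comparisons Are Tight]\label{ex:exp}
\mbox{}

\noindent\textbf{The setup:} The traders have independent private values, each
exponential with mean and standard deviation~$1$.

\smallskip
\noindent\textbf{Optimal seller behavior:} A seller with value $k$ maximizes
$(q-k)e^{-q}$ by quoting $q=k+1$. Her markup does not depend on~$k$.

\smallskip
\noindent\textbf{The two comparisons:} Her expected profit is $1/(2e)$, and the
first best is $1/2$. So profit is exactly $1/e$ of the first best, and the
first best is exactly half the standard deviation. Both inequalities used
in~\cite{DR26} hold with equality.
\end{example}

In the extreme case, then, the seller gains nothing by tailoring her markup to
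her value. We show that a constant markup gives the full bound in every case.

\subsection{Proof Approach}

Let $D$ be the buyer's value minus the seller's value in the auxiliary market.
The proof has three steps.

\paragraph{Deviating to a markup.}
With a constant markup $t$, trade occurs when $D\ge t$. Equilibrium gains from
trade are thus at least $\pi^-\pi^+\cdot t\Pr[D\ge t]$. From here on the
problem concerns one symmetric random variable.

\paragraph{Choosing the markup.}
Take $t$ with $\Pr[D\ge t]=1/(2e)$. The tangent at $t$ to the logarithm of the
tail of $D$ shows that $t\ge\|D\|_2/\sqrt2$.

\paragraph{Comparing with the first best.}
The conditions on quality and correlation give
$\|D\|_2\ge\pi^-\sqrt{(1+\rho)/2}\cdot\FB$, where $\FB$ is the first best.
Multiplying the three estimates gives~\eqref{eq:bound}.

\medskip
The only outside result we use, beyond textbook inequalities, is Pr\'ekopa's
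theorem on the preservation of log-concavity. The original proof uses it too.

\subsection{Summary of Results}

\noindent\textbf{Informal Theorem 1:} \emph{The bound~\eqref{eq:bound} holds
for every admissible instance, whichever trader proposes.}

\medskip
This is Theorem~\ref{thm:main}, the main result of~\cite{DR26} (their
Theorems~4.2, 5.3, and~6.1). Its complete proof occupies
Sections~\ref{sec:markup} and~\ref{sec:main}. Their intermediate bounds
(Theorems~3.1 and~5.1) follow in one more line.

Theorem~6.4 of~\cite{DR26} relaxes the regularity of $(x,y)$ when the proposer
is chosen by a coin toss. Its proof relies on the $1/e$ theorem of Bei, Wu, and
Zhou~\cite{BWZ26}. Section~\ref{sec:weak} obtains it without that theorem, by
changing the markup.

\medskip
\noindent\textbf{Informal Theorem 2:} \emph{If only the marginals of $(x,y)$
are log-concave, the fraction $(\pi^-)^2\pi^+(1+\rho)^{3/2}/36$ is guaranteed,
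whichever trader proposes. If $x$ and $y$ are independent and integrable, a
random proposer guarantees $0.387\,(\pi^-)^2\pi^+/(2+\pi^-)$.}

\medskip
The corresponding constants in~\cite{DR26} are $1/(8\sqrt3\,e)\approx1/37.7$
and $1/e\approx0.368$, both for a random proposer.

\subsection{Related Work}

\paragraph{Markets for lemons.}
The closest work is~\cite{DR26}, which contains the only earlier proof
of~\eqref{eq:bound} that we know. The model is theirs. So is the idea of making
a deviation immune to beliefs by pairing the seller's worst signal with the
buyer's best. The estimates in Lemma~\ref{lem:size} and in the last paragraph
of Section~\ref{sec:weak} are also theirs, and we reprove them in shortened
form. Our contribution is the choice of deviations, together with the removal
of the pricing analysis that this choice allows.

\paragraph{Simple deviations with private values.}
Testing an equilibrium against an explicit, possibly random, deviation is the
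method of smoothness arguments~\cite{Rou15,ST13}. Blumrosen and
Mizrahi~\cite{BM16} proved a $1/e$ guarantee for a proposing seller under a
monotone hazard rate. Analyses of the random-proposer mechanism rescale the
proposer's quantile~\cite{DMSW22,Fei22,HW25,BWZ26}. Our square-root rule in
Section~\ref{sec:weak} is a variant of that idea for identically distributed
values. Negating values and prices to exchange the traders is a standard
device, used for example in~\cite{HW25,DR26}.

\paragraph{Monotone hazard rates.}
Our two probabilistic lemmas are classical, as are the tangent and crossing
arguments that prove them. Lemma~\ref{lem:tangent} is a case of a tail bound of
Barlow and Marshall~\cite{BM64}, and Lemma~\ref{lem:fourth} is a case of the
moment comparison in~\cite{BMP63}. We prove both in full.

\section{Model}

We recall the model of~\cite{DR26}.

\subsection{Values and Signals}

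The seller's and buyer's types $\theta_S,\theta_B$ are independent and
identically distributed. A quality $C$ and signals $\Sigma_S,\Sigma_B$ are
drawn jointly, independently of the types. Each trader observes only their own
type and signal. Type $\theta$ values quality $c$ at
\[
  v(c,\theta)=c\,x(\theta)+y(\theta),\qquad x(\theta)\ge0 .
\]
The variables $C$, $x=x(\theta)$, and $y=y(\theta)$ are integrable. These data
form an \emph{instance} $\I$. Its first best is
$\FB:=\E[(v(C,\theta_B)-v(C,\theta_S))_+]$, which we assume is positive.

Signals take finitely many values, and each pair of values has positive
probability. Let
$m(\sigma_S,\sigma_B):=\E[C\mid\Sigma_S=\sigma_S,\Sigma_B=\sigma_B]$. The order
that $m$ induces on one trader's signals is assumed not to depend on the other
trader's signal. So there are a worst seller signal $\sigma_S^-$ and a best
buyer signal $\sigma_B^+$, and they satisfy
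\begin{equation}\label{eq:saddle}
  m(\sigma_S^-,\sigma_B)\;\le\; d:=m(\sigma_S^-,\sigma_B^+)\;\le\;
  m(\sigma_S,\sigma_B^+)\qquad\text{for all }\sigma_S,\sigma_B .
\end{equation}

\subsection{Offers and Equilibria}

The proposer $P\in\{S,B\}$ either exits or quotes a price $q$ from a finite
menu $Q\subset\mathbb R$. The receiver accepts or rejects. Both may randomize.
Trade pays $v(C,\theta_B)-q$ to the buyer and $q-v(C,\theta_S)$ to the seller.
Without trade, both get zero.

We use three properties of a sequential equilibrium, each required for almost
every type.
\begin{enumerate}
\item After any quote in $Q$, the receiver holds a belief about the proposer's
  signal, which depends on the quote and on the receiver's signal. The receiver
  accepts if the expected payoff under this belief is positive, and rejects if
  it is negative.
\item At quotes made with positive probability, beliefs follow Bayes' rule.
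\item The proposer best responds, given her type and signal.
\end{enumerate}
Sequential equilibrium also restricts beliefs at unused quotes. We never need
that restriction.

\subsection{Worst-Case Gains from Trade}

The gains from trade of an equilibrium are the sum of the two expected payoffs.
Let $W_P^-(\I,Q)$ be their infimum over equilibria, divided by $\FB$. A
sequence of menus $(Q_n)$ is \emph{fine} if
$\sup_{|q|\le K}\operatorname{dist}(q,Q_n)\to0$ for every $K$. The quantity to
be bounded is
\[
  W_P^-(\I):=\inf_{(Q_n)\text{ fine}}\ \liminf_{n\to\infty}W_P^-(\I,Q_n).
\]
We write $P^*$ for a proposer chosen by an independent, public, fair coin. An
equilibrium then consists of one equilibrium for each outcome of the coin, so
\begin{equation}\label{eq:coin}
  W_{P^*}^-(\I)\ge\tfrac12W_S^-(\I)+\tfrac12W_B^-(\I).
\end{equation}

\section{Reduction to a Markup}\label{sec:markup}

Following~\cite{DR26}, let $\hat v_S:=v(d,\theta_S)$ and
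$\hat v_B:=v(d,\theta_B)$ be the \emph{belief-robust values}. Put
\[
  X:=x(\theta_B)-x(\theta_S),\qquad Y:=y(\theta_B)-y(\theta_S),\qquad
  D:=\hat v_B-\hat v_S=dX+Y .
\]
Exchanging the two types negates $X$, $Y$, and $D$, so all three are symmetric
about zero. Let $\kappa:=\Pr[\Sigma_S=\sigma_S^-,\Sigma_B=\sigma_B^+]$.

A \emph{markup} is a random variable $M\ge0$ determined by the proposer's type
and private coins. The seller aims to ask $\hat v_S+M$, and the buyer aims to
bid $\hat v_B-M$. The main theorem needs only a constant $M$.

\begin{lemma}\label{lem:markup}
For each $P\in\{S,B\}$ and every markup $M$,
\[
  W_P^-(\I)\cdot\FB\ \ge\ \kappa\,\E\bigl[M\,\one\{D\ge M\}\bigr].
\]
\end{lemma}

\begin{proof}
Let $P=S$. Fix a fine sequence $(Q_n)$ and an equilibrium for $Q_n$. Let
$\alpha(\sigma_B,q)$ be the probability that a buyer with signal $\sigma_B$
accepts $q$. Given both signals, acceptance is independent of $C$. So a seller
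with signal $\sigma_S^-$ who quotes $q\ge\hat v_S$ earns
\[
  \sum_{\sigma_B}\Pr[\Sigma_B=\sigma_B\mid\Sigma_S=\sigma_S^-]\cdot
  \alpha(\sigma_B,q)\cdot\bigl(q-v(m(\sigma_S^-,\sigma_B),\theta_S)\bigr).
\]
By the left half of~\eqref{eq:saddle} and $x\ge0$, the last factor is always at
least $q-\hat v_S\ge0$. We keep only the term $\sigma_B=\sigma_B^+$. By the
right half of~\eqref{eq:saddle}, a buyer with this signal expects quality at
least $d$ under any belief. He therefore accepts whenever $\hat v_B>q$.

Let this seller deviate to the largest price of $Q_n$ in
$[\hat v_S,\hat v_S+M)$, and write that price as $\hat v_S+M_n$. If there is
none, she exits and we set $M_n=0$. A buyer with signal $\sigma_B^+$ accepts
her quote whenever $D\ge M$. Best response then shows that sellers with signal
$\sigma_S^-$ contribute at least $\kappa\,\E[M_n\one\{D\ge M\}]$ to the gains
from trade. Other sellers can exit, and the buyer can reject and has correct
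beliefs at the quotes in use. So the remaining contributions are nonnegative.
The bound does not depend on the equilibrium, and $M_n\to M$ pointwise. Fatou's
lemma gives the claim.

For $P=B$, negate $C$, $y$, and all prices, and exchange the traders' roles.
Payoffs are unchanged, and the seller now proposes.
Condition~\eqref{eq:saddle} holds with the two distinguished signals exchanged
and $-d$ in place of $d$. The quantities $\kappa$, $D$, and $\FB$ are
unchanged, so the first case applies.
\end{proof}

\section{The Lower Bound from a Constant Markup}\label{sec:main}

Throughout, $Z$ is an exponential variable of mean $1$, and
$\|V\|_r:=\E[|V|^r]^{1/r}$. The hypotheses are those of~\cite{DR26}.

\begin{definition}[$(\pi^-,\pi^+,\rho)$-admissible instance]
An instance is \emph{admissible} with these parameters if:
\begin{itemize}
\item[(A1)] $C\ge0$ has mean $\mu>0$, and $\E[\phi(C)]\le\E[\phi(\mu Z)]$ for
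  every convex $\phi$.
\item[(A2)] $\Pr[\Sigma_S=\sigma_S^-\mid\Sigma_B=\sigma_B]\ge\pi^->0$ for all
  $\sigma_B$, and $\Pr[\Sigma_B=\sigma_B^+\mid\Sigma_S=\sigma_S]\ge\pi^+>0$ for
  all $\sigma_S$.
\item[(A3)] $(x,y)$ has a log-concave density, or one coordinate is constant
  and the other has a log-concave density.
\item[(A4)] $x$ and $y$ have finite variances and
  $\operatorname{Corr}(x,y)\ge\rho>-1$. We take $\rho=0$ if either is constant.
\end{itemize}
\end{definition}

Finiteness of the variances is automatic under (A3). Averaging over signals in
(A2) gives $\Pr[\Sigma_S=\sigma_S^-]\ge\pi^-$, and hence $\kappa\ge\pi^-\pi^+$.

We use Pr\'ekopa's theorem~\cite{Pre73} in the following form (see
also~\cite[Section~3]{SW14}). \emph{If a random vector has a log-concave
density, then any nonzero linear function $V$ of it has a log-concave density,
and $z\mapsto\Pr[V>z]$ is log-concave.}

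\begin{theorem}[Durvasula--Roughgarden]\label{thm:main}
For every $(\pi^-,\pi^+,\rho)$-admissible instance and each $P\in\{S,B,P^*\}$,
\[
  W_P^-(\I)\ \ge\ \frac{(\pi^-)^2\pi^+}{4e}\sqrt{1+\rho}.
\]
\end{theorem}

\begin{proof}
We first bound a suitable markup from below by $\|D\|_2$, and then bound
$\|D\|_2$ from below by $\FB$.

\begin{lemma}\label{lem:tangent}
Let $V$ be symmetric with a log-concave density, and choose $t>0$ with
$\Pr[V\ge t]=1/(2e)$. Then $\|V\|_r\le t\,\|Z\|_r$ for every $r\ge1$.
\end{lemma}

\begin{proof}
The function $H(z):=-\log\Pr[|V|>z]$ is convex on $[0,\infty)$ and finite near
$t$, with $H(0)=0$ and $H(t)=1$. A supporting line at $t$ passes through
$(t,1)$ and is at most $0$ at $z=0$. It therefore has the form $(z-a)/b$ with
$a\ge0$, $b>0$, and $a+b=t$. For $z\ge0$,
\[
  \Pr[|V|>z]\le\min\{1,e^{-(z-a)/b}\}=\Pr[a+bZ>z].
\]
Hence $\|V\|_r\le a+b\|Z\|_r\le t\|Z\|_r$, since $\|Z\|_r\ge1$.
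\end{proof}

\begin{lemma}\label{lem:size}
Under \textup{(A1)} and \textup{(A2)}, $d\ge\pi^-\mu/2$. If \textup{(A4)} also
holds, then $s:=d\|X\|_2+\|Y\|_2$ satisfies
\[
  s\ge\pi^-\FB\qquad\text{and}\qquad\|D\|_2^2\ge\frac{1+\rho}{2}\,s^2 .
\]
\end{lemma}

\begin{proof}
Let $p:=\Pr[\Sigma_S=\sigma_S^-]\ge\pi^-$ and $\tau:=\mu p$.
By~\eqref{eq:saddle}, $\E[C\mid\Sigma_S=\sigma_S^-]\le d$. Using (A1), and the
fact that $\mu Z$ has density at most $1/\mu$,
\[
  p(\tau-d)\le\E[(\tau-C)_+]\le\E[(\tau-\mu Z)_+]\le\frac{\tau^2}{2\mu}
  =\frac{p\tau}{2}.
\]
So $d\ge\tau/2\ge\pi^-\mu/2$. Next, $C\ge0$ is independent of $X$, and $X$ and
$Y$ are symmetric, so
\begin{equation}\label{eq:fb}
  \FB=\E[(CX+Y)_+]\le\mu\,\E[X_+]+\E[Y_+].
\end{equation}
The right side is at most $\frac12(\mu\|X\|_2+\|Y\|_2)\le s/\pi^-$. Finally,
$(X,Y)$ has twice the covariance matrix of $(x,y)$. With $\xi:=d\|X\|_2$ and
$\eta:=\|Y\|_2$, (A4) gives
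\[
  \|D\|_2^2\ge\xi^2+\eta^2+2\rho\xi\eta
  =\frac{1+\rho}{2}(\xi+\eta)^2+\frac{1-\rho}{2}(\xi-\eta)^2
  \ge\frac{1+\rho}{2}\,s^2. \qedhere
\]
\end{proof}

We now combine the lemmas. Since $d>0$, the variable $D$ is a nonzero linear
function of the nonconstant coordinates of the two types. These coordinates
have a log-concave joint density by (A3) and independence, so $D$ has a
log-concave density. Choose $t$ with $\Pr[D\ge t]=1/(2e)$. As
$\|Z\|_2=\sqrt2$, Lemmas~\ref{lem:tangent} and~\ref{lem:size} give
\[
  t\ \ge\ \frac{\|D\|_2}{\sqrt2}\ \ge\ \frac{\pi^-\sqrt{1+\rho}}{2}\,\FB .
\]
For $P\in\{S,B\}$, Lemma~\ref{lem:markup} with $M=t$ then gives
\[
  W_P^-(\I)\ \ge\ \frac{\kappa}{\FB}\cdot\frac{t}{2e}
  \ \ge\ \frac{(\pi^-)^2\pi^+}{4e}\sqrt{1+\rho}.
\]
The case $P=P^*$ follows from~\eqref{eq:coin}.
\end{proof}

\paragraph{The auxiliary benchmark.}
Let $R:=\E[D_+]$ be the first best of the auxiliary market, and assume only
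that $(x,y)$ has a log-concave density. Lemma~\ref{lem:tangent} with $r=1$
gives $t\ge2R$, so the same markup yields $W_P^-(\I)\ge\kappa R/(e\,\FB)$. This
recovers Theorems~3.1 and~5.1 of~\cite{DR26}.

\section{Weaker Regularity}\label{sec:weak}

We now replace (A3) by either of the two alternatives considered
in~\cite[Theorem~6.4]{DR26}. Nothing here is needed for Theorem~\ref{thm:main}.

\subsection{Log-Concave Marginals}

When only the marginals are log-concave, $D$ need not be. We draw the markup
uniformly at random, still without regard to the proposer's type.

\begin{theorem}\label{thm:marginal}
Assume \textup{(A1)}, \textup{(A2)}, and \textup{(A4)}, and let each of $x$ and
$y$ be constant or have a log-concave density. Then for each
$P\in\{S,B,P^*\}$,
\[
  W_P^-(\I)\ \ge\ \frac{(\pi^-)^2\pi^+}{36}\,(1+\rho)^{3/2}.
\]
\end{theorem}

\begin{proof}
We need one bound on fourth moments.

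\begin{lemma}\label{lem:fourth}
If $V$ is symmetric with a log-concave density, then $\E[V^4]\le6\,\E[V^2]^2$.
\end{lemma}

\begin{proof}
All moments are finite by Lemma~\ref{lem:tangent}. Scale so that $\E[V^2]=2$,
and let $h(z):=\Pr[|V|>z]-e^{-z}$. Then $\int_0^\infty zh(z)\,dz=0$. The
function $\log\Pr[|V|>z]+z$ is concave and vanishes at $0$, so
$\{z\ge0:h(z)\ge0\}$ is an interval starting at $0$. If this interval is
unbounded, then $h\equiv0$ and $\E[V^4]=24$. Otherwise let $z_0$ be its right
endpoint. Then
\[
  \E[V^4]-24=\int_0^\infty4z^3h(z)\,dz
  =\int_0^\infty4z(z^2-z_0^2)h(z)\,dz\le0. \qedhere
\]
\end{proof}

By Pr\'ekopa's theorem, each of $X$ and $Y$ is zero or satisfies the hypothesis
of the lemma. Minkowski's inequality gives $\E[D^4]\le6s^4$, with $s$ as in
Lemma~\ref{lem:size}. Let $M$ be uniform on $[0,L]$, independently of
everything else. By the symmetry of $D$ and the inequality
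$\min\{w,L^2\}\ge w-w^2/(4L^2)$,
\[
  \E[M\one\{D\ge M\}]=\frac{\E[\min\{D^2,L^2\}]}{4L}
  \ge\frac1{4L}\left(\frac{1+\rho}{2}\,s^2-\frac{3s^4}{2L^2}\right).
\]
For $L=3s/\sqrt{1+\rho}$, the right side equals $(1+\rho)^{3/2}s/36$. Now apply
Lemma~\ref{lem:markup} and~\eqref{eq:coin}, with $s\ge\pi^-\FB$ and
$\kappa\ge\pi^-\pi^+$.
\end{proof}

\subsection{Independent Components}

With no assumption on the shape of the distributions, we let the markup depend
on the proposer's rank.

\begin{theorem}\label{thm:independent}
Assume \textup{(A1)} and \textup{(A2)}, and let $x$ and $y$ be independent.
Then, with $\gamma:=1-\sqrt{3/8}>0.387$,
\[
  W_{P^*}^-(\I)\ \ge\ \gamma\,\frac{(\pi^-)^2\pi^+}{2+\pi^-}.
\]
\end{theorem}

Since $\gamma>1/e$ and $2+\pi^-\le3$, this implies both bounds that
\cite[Theorem~6.4]{DR26} gives for independent components.

\begin{proof}
Let $F$ be the common distribution function of $\hat v_S$ and $\hat v_B$, and
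let $F^{-1}(u):=\inf\{z:F(z)\ge u\}$. Breaking ties with private coins, write
$\hat v_S=F^{-1}(U_S)$ and $\hat v_B=F^{-1}(U_B)$, where $U_S,U_B$ are
independent and uniform on $(0,1)$. Give the seller the markup
\[
  M:=F^{-1}\bigl(\sqrt{U_S}\bigr)-F^{-1}(U_S)
  =\int_{\mathbb R}\one\{F(z)^2<U_S\le F(z)\}\,dz .
\]
We have $D\ge M$ whenever $U_B\ge\sqrt{U_S}$. Therefore
\[
  \E[M\one\{D\ge M\}]\ge\int_{\mathbb R}g(F(z))\,dz,
  \qquad g(w):=\int_{w^2}^{w}(1-\sqrt u)\,du .
\]
The same construction, applied to the pair $(-\hat v_B,-\hat v_S)$, gives the
buyer a markup for which the bound is $\int_{\mathbb R}g(1-F(z))\,dz$.

Jensen's inequality gives $g(w)\ge w(1-w)\bigl(1-\sqrt{w(1+w)/2}\bigr)$ for
$w\in[0,1]$. By Cauchy--Schwarz,
\[
  \sqrt{w\cdot\tfrac{1+w}{2}}+\sqrt{(1-w)\cdot\tfrac{2-w}{2}}\le\sqrt{3/2}.
\]
Hence $\frac12\bigl(g(w)+g(1-w)\bigr)\ge\gamma\,w(1-w)$. Also,
$R=\int\Pr[\hat v_S\le z<\hat v_B]\,dz=\int F(z)(1-F(z))\,dz$.
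Lemma~\ref{lem:markup} and~\eqref{eq:coin} now give
$W_{P^*}^-(\I)\cdot\FB\ge\gamma\kappa R$.

It remains to compare $R$ with $\FB$. The variables $X$ and $Y$ are independent
with mean zero, so Jensen's inequality gives $R\ge d\,\E[X_+]$ and
$R\ge\E[Y_+]$. By~\eqref{eq:fb} and $d\ge\pi^-\mu/2$,
\[
  \FB\le\Bigl(\frac{\mu}{d}+1\Bigr)R\le\frac{2+\pi^-}{\pi^-}\,R .
\]
Together with $\kappa\ge\pi^-\pi^+$, this proves the theorem.
\end{proof}

\section*{AI Methodology}

An AI system developed the proofs and wrote this paper. The arguments have not
been refereed or checked with a proof assistant.

\end{document}
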